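\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bD}{{\mathbb{D}}}
\newcommand{\bT}{{\mathbb{T}}}
\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\E}{{\mathcal{E}}}
\renewcommand{\H}{{\mathcal{H}}}
\renewcommand{\L}{{\mathcal{L}}}
\newcommand{\M}{{\mathcal{M}}}
\renewcommand{\O}{{\mathcal{O}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fB}{{\mathfrak{B}}}
\newcommand{\fs}{{\mathfrak{s}}}
\newcommand{\fu}{{\mathfrak{u}}}
\newcommand{\fv}{{\mathfrak{v}}}
\renewcommand{\phi}{\varphi}
\newcommand{\id}{{\operatorname{id}}}
\newcommand{\ca}{\mathrm{C}^*}
\newcommand{\cenv}{\mathrm{C}^*_{\mathrm{env}}}
\newcommand{\ip}[1]{\langle #1 \rangle}
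\newcommand{\qand}{\quad\text{and}\quad}
\newcommand{\qfor}{\quad\text{for}\quad}
\newcommand{\qforal}{\quad\text{for all}\quad}

\begin{document}

\title[Covariant dilations without commutant lifting]
{Covariant dilations for the non-commutative disc algebras
without commutant lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be an isometric automorphism of the non-commutative disc
algebra $\fA_n$, $n \ge 2$. We give a short proof of the theorem of
Davidson and Katsoulis that contractive covariant representations of
$(\fA_n,\phi)$ have dilations to unitary covariant representations of
$(\O_n,\phi)$, and hence that
$\cenv(\fA_n\times_\phi\bZ^+) = \O_n\times_\phi\bZ$.
The proof consists of a $2\times2$ matrix construction, repeated
finitely often, and one average.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

In this paper, we give a short proof of the dilation theorem of Davidson
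and Katsoulis \cite{DK} for an isometric automorphism $\phi$ of the
non-commutative disc algebra $\fA_n$. The theorem concerns a
representation $\pi$ of $\fA_n$ and a contraction $K$ with
$\pi(A)K = K\pi(\phi(A))$. It asserts that, preserving this relation,
one can dilate $\pi$ to a $*$-representation of the Cuntz algebra $\O_n$
and $K$ to a unitary. This identifies the C*-envelope of the semicrossed
product $\fA_n\times_\phi\bZ^+$ as $\O_n\times_\phi\bZ$.

The idea is to factor $K$ and exchange the factors. An elementary
estimate gives $K=QJ$, where $J$ is an isometry intertwining
$\pi\circ\phi$ with a third representation $\rho$, and $Q$ is a
co-isometry intertwining $\rho$ with $\pi$. Then $(\rho,JQ)$ is again
covariant, for purely algebraic reasons, and $JQ$ is isometric on the
original space. After $N$ such exchanges, the first $N$ powers of the
contraction are isometric on the original space. This suffices to exhibit
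$(1-m/N)K^m\pi(A)$ as a compression of a regular representation of
$\O_n\times_\phi\bZ$. Letting $N$ tend to infinity and applying Arveson's
dilation theorem finishes the proof.

The original argument in \cite{DK} has two halves. The first combines
the commutant lifting theorem of Frazho and Popescu \cite{Fr,Pop1} with
Solel's version of Ando's theorem \cite{Sol}, and reaches a row isometry
and a unitary after two inductive limits. The second produces a Cuntz
representation by means of the Wold decomposition, the fixed points of
$\phi$ in the closed ball, and atomic representations of $\O_n$.
Kakariadis and Katsoulis \cite{KK} replaced the second half by a general
theorem on isometric covariant representations, proved using a direct
limit, maximal dilations and gauge invariance. They also reworked the
first half for tensor algebras, by way of a lifting lemma of Ando type.
Davidson and Katsoulis \cite[Section 12]{DK2} derived the result for
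automorphisms of tensor algebras from commutant lifting; see \cite{DFK}
for a survey of these developments. For the disc algebra, the proofs in
\cite{DK3} and in the recent paper of Ghosh and Sau \cite{GS} also begin
with the commutant lifting theorem.

The argument below uses no lifting theorem, no limit of Hilbert spaces,
no maximal dilation and no structure theory for row isometries. The only
dilation results that it quotes are Popescu's von Neumann inequality and
Arveson's theorem, neither of which involves an intertwiner.

The ingredients have classical sources. Lemma~\ref{L:factor} is an
instance of Parrott's matrix completion \cite{Par}, and may be viewed as
a one-step form of \cite[Lemma 3.2]{DK}. Its estimate is the familiar one
behind Ando's theorem \cite{An} and the one-step proofs of commutant
lifting \cite{DMP}. The operator $JQ$ is the partial isometry of Halmos
and McLaughlin \cite{HM}, and finite dilations that work up to a given
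power go back to Egerv\'ary \cite{Eg}. The average is the usual F{\o}lner
argument for crossed products by amenable groups (compare \cite{KR}); when
$K$ is an isometry, its conclusion is that of \cite[Theorem 2.6]{KK}.
Our contribution is the observation that exchanging the factors preserves
covariance, and that finitely many exchanges are all that the average
requires.

\section{Preliminaries}\label{S:prel}

Let $\fs_1,\dots,\fs_n$ be the canonical generators of $\O_n$. We
realize $\fA_n$ as the norm closed unital subalgebra of $\O_n$ that they
generate. By \cite{Pop3}, this is a completely isometric copy of the
algebra generated by the left creation operators in the Cuntz--Toeplitz
algebra $\E_n$. A \textit{representation} of an operator algebra means a
unital completely contractive homomorphism into some $\B(\H)$. We write
$\H^{(n)}$ and $X^{(n)}$ for $n$-fold direct sums. The following two
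standard theorems will be used.

\begin{thm}[Popescu \cite{Pop2,Pop3}]\label{T:Pop}
The map $\pi\mapsto[\pi(\fs_1)\ \dots\ \pi(\fs_n)]$ is a bijection from
the representations of $\fA_n$ on $\H$ onto the contractions from
$\H^{(n)}$ to $\H$.
\end{thm}

\begin{thm}[Arveson \cite{Arv}; see {\cite[Chapter 7]{Pau}}]\label{T:Arv}
Let $\A$ be a unital subalgebra of a C*-algebra $\fB$, and let
$\rho:\A\to\B(\H)$ be a unital completely contractive map. There is a
unital $*$-representation $\sigma$ of $\fB$ on a Hilbert space containing
$\H$ such that $\rho(A)=P_\H\sigma(A)|_\H$ for all $A\in\A$.
\end{thm}

An isometric automorphism $\phi$ of $\fA_n$ is implemented on Fock space
by a Voiculescu unitary $U_\phi$, and so extends to $*$-automorphisms of
$\E_n$ and $\O_n$, also denoted by $\phi$; see \cite{V,DP} and
\cite[Sections 1 and 2]{DK}. This is what gives meaning to the system
$(\O_n,\phi)$, and we need nothing else about $\phi$.

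\begin{defn}
A \textit{contractive covariant representation} of $(\fA_n,\phi)$ on $\H$
is a pair $(\pi,K)$, where $\pi$ is a representation of $\fA_n$ on $\H$,
$K\in\B(\H)$ is a contraction, and
\[ \pi(A)K=K\pi(\phi(A)) \qforal A\in\fA_n. \]
A \textit{unitary covariant representation} of $(\O_n,\phi)$ is a unital
$*$-representation $\sigma$ of $\O_n$ together with a unitary $U$ such
that $\sigma(X)U=U\sigma(\phi(X))$ for all $X\in\O_n$.
\end{defn}

The semicrossed product $\fA_n\times_\phi\bZ^+$ is the completion of the
algebra of polynomials $\sum_{m\ge0}\fu^mA_m$, with $A_m\in\fA_n$ and
$A\fu=\fu\phi(A)$, in the matrix norms given by the supremum over all the
maps
\[ \pi\times K:\ \sum \fu^mA_m\longmapsto\sum K^m\pi(A_m). \]
The crossed product $\O_n\times_\phi\bZ$ is generated by $\O_n$ and a
unitary $\fv$ with $X\fv=\fv\phi(X)$. Its unital $*$-representations
$\sigma\times U$ correspond to the unitary covariant representations
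$(\sigma,U)$.

\section{Unitary Covariant Representations}\label{S:dil}

Let $(\pi,K)$ and $(\rho,V)$ be covariant representations on $\H$ and on
$\M\supset\H$ respectively. The second is a \textit{dilation} of the
first if
\[
 P_\H V^m\rho(A)|_\H=K^m\pi(A) \qforal m\ge0 \text{ and } A\in\fA_n.
\]
It is a \textit{co-extension} if $P_\H\rho(A)=\pi(A)P_\H$ and
$P_\H V=KP_\H$. Co-extensions are dilations, and a co-extension of a
co-extension is a co-extension. Here is the main theorem.

\begin{thm}\label{T:main}
Let $\phi$ be an isometric automorphism of $\fA_n$, $n\ge2$. Every
contractive covariant representation of $(\fA_n,\phi)$ has a dilation
which is a unitary covariant representation of $(\O_n,\phi)$.
\end{thm}

We need two lemmas. The first factors a contractive intertwiner.

\begin{lem}\label{L:factor}
Let $\pi$ and $\tau$ be representations of $\fA_n$ on $\H$, and let $K$
be a contraction with $\pi(A)K=K\tau(A)$ for all $A\in\fA_n$. Put
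$D=(I-K^*K)^{1/2}$, and write $K=QJ$, where
\[
 Q=\begin{bmatrix}I&0\end{bmatrix} \qand
 J=\begin{bmatrix}K\\D\end{bmatrix}.
\]
Then there is a representation $\rho$ of $\fA_n$ on $\H\oplus\H$ such that
\[
 Q\rho(A)=\pi(A)Q \qand \rho(A)J=J\tau(A) \qforal A\in\fA_n.
\]
\end{lem}

\begin{proof}
Let $S,T:\H^{(n)}\to\H$ be the row contractions corresponding to $\pi$
and $\tau$, so that $SK^{(n)}=KT$. Put $\Delta=(I-S^*S)^{1/2}$. For
$x\in\H^{(n)}$,
\begin{align*}
 \|DTx\|^2 &= \|Tx\|^2-\|KTx\|^2\\
 &\le \|x\|^2-\|SK^{(n)}x\|^2
 = \|\Delta K^{(n)}x\|^2+\|D^{(n)}x\|^2.
\end{align*}
Hence there is a contraction $Z:\H^{(n)}\oplus\H^{(n)}\to\H$ with
\[ Z(\Delta K^{(n)}x,\,D^{(n)}x)=DTx; \]
take $Z$ to be zero on the orthogonal complement of these vectors.
Identify $(\H\oplus\H)^{(n)}$ with $\H^{(n)}\oplus\H^{(n)}$, and define
$R:(\H\oplus\H)^{(n)}\to\H\oplus\H$ by
\[ R(x,y)=\big(Sx,\ Z(\Delta x,y)\big). \]
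This is a contraction because $\|Sx\|^2+\|\Delta x\|^2=\|x\|^2$. Clearly
$QR=SQ^{(n)}$, and
\[ RJ^{(n)}x=(SK^{(n)}x,\,DTx)=(KTx,\,DTx)=JTx. \]
So the representation $\rho$ which corresponds to $R$ in
Theorem~\ref{T:Pop} satisfies both identities on the generators, and
therefore on all of $\fA_n$.
\end{proof}

Now we exchange the factors.

\begin{lem}\label{L:swap}
Let $(\pi,K)$ be a contractive covariant representation of $(\fA_n,\phi)$
on $\H$, and let $N\ge0$. There is a contractive covariant co-extension
$(\rho,V)$ of $(\pi,K)$ such that $V^N$ is isometric on $\H$.
\end{lem}

\begin{proof}
For $N=0$, take $(\pi,K)$ itself. Suppose that $(\rho,V)$, acting on
$\M$, works for $N$. Apply Lemma~\ref{L:factor} to $\rho$,
$\rho\circ\phi$ and $V$. We obtain $V=QJ$ and a representation $\rho'$ on
$\M\oplus\M$ with $Q\rho'(A)=\rho(A)Q$ and $\rho'(A)J=J\rho(\phi(A))$.
The contraction $V'=JQ$ satisfies
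\[
 \rho'(A)V'=J\rho(\phi(A))Q=V'\rho'(\phi(A)),
\]
so $(\rho',V')$ is covariant. Identify $\M$ with $\M\oplus0$, so that
$Q=P_\M$. Since $QV'=VQ$, the pair $(\rho',V')$ co-extends $(\rho,V)$.
Finally, $(V')^{N+1}=JV^NQ$ is isometric on $\H$ because $J$ is an
isometry.
\end{proof}

It remains to average.

\begin{proof}[\textbf{\em Proof of Theorem~\ref{T:main}}]
Let $(\pi,K)$ act on $\H$. Fix $N\ge1$, and let $(\rho,V)$ on $\M$ be
given by Lemma~\ref{L:swap}. For $0\le j\le N$, the contraction $V^j$ is
isometric on $\H$, and hence
\begin{equation}\label{E:iso}
 (V^j)^*V^jg=g \qforal g\in\H.
\end{equation}
Use Theorem~\ref{T:Arv} to dilate $\rho$ to a $*$-representation $\sigma$
of $\O_n$ on $\L\supset\M$. On $\ell^2(\bZ)\otimes\L$, form the regular
unitary covariant representation
\[
 \tilde\sigma(X)(e_k\otimes\xi)=e_k\otimes\sigma(\phi^{-k}(X))\xi,
 \qquad U(e_k\otimes\xi)=e_{k-1}\otimes\xi,
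\]
and define an isometry $W:\H\to\ell^2(\bZ)\otimes\L$ by
\[ Wh=\frac1{\sqrt N}\sum_{k=0}^{N-1}e_k\otimes V^kh. \]
Let $h,g\in\H$, $A\in\fA_n$ and $0\le m<N$. Covariance gives
$\rho(\phi^{-k}(A))V^k=V^k\rho(A)$. Together with \eqref{E:iso} for
$j=k-m$, this yields
\begin{align*}
 \ip{U^m\tilde\sigma(A)Wh,\,Wg}
 &=\frac1N\sum_{k=m}^{N-1}\ip{\rho(\phi^{-k}(A))V^kh,\,V^{k-m}g}\\
 &=\frac1N\sum_{k=m}^{N-1}\ip{V^{k-m}V^m\rho(A)h,\,V^{k-m}g}\\
 &=\Big(1-\frac mN\Big)\ip{V^m\rho(A)h,\,g}\\
 &=\Big(1-\frac mN\Big)\ip{K^m\pi(A)h,\,g}.
\end{align*}
Thus $\Phi_N=W^*(\tilde\sigma\times U)(\,\cdot\,)W$ is a complete
contraction from $\O_n\times_\phi\bZ$ into $\B(\H)$ with
\[ \Phi_N(\fv^mA)=(1-m/N)\,K^m\pi(A) \qfor 0\le m<N. \]

As $N\to\infty$, these maps converge pointwise on the subalgebra of
finite sums $\sum_{m\ge0}\fv^mA_m$ with $A_m\in\fA_n$. The limit
\[ \sum \fv^mA_m\longmapsto\sum K^m\pi(A_m) \]
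is therefore well defined, unital and completely contractive. By
Theorem~\ref{T:Arv}, it is the compression to $\H$ of a unital
$*$-representation $\theta$ of $\O_n\times_\phi\bZ$. The pair
$(\theta|_{\O_n},\theta(\fv))$ is the required dilation.
\end{proof}

\begin{rem}
Since $\O_n$ is simple, the representation of $\O_n$ obtained here is
faithful. Composing it with the quotient map $\E_n\to\O_n$ gives a
dilation to a unitary covariant representation of $(\E_n,\phi)$, which is
the form stated in \cite[Theorem 3.1]{DK}. To make that one faithful as
well, add $(\id_{\E_n},U_\phi)$ as a direct summand.
\end{rem}

\begin{rem}
The generators of $\fA_n$ appear only in Lemma~\ref{L:factor}. The rest
of the proof applies verbatim to any unital operator algebra for which
that lemma holds, and to any automorphism of it that extends to a
containing C*-algebra. Taking $A(\bD)\subset\mathrm{C}(\bT)$ and
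$\phi=\id$, one obtains Ando's theorem on commuting unitary dilations.
\end{rem}

\section{Maximal Representations and the C*-envelope}\label{S:env}

We conclude by deducing the remaining assertions of
\cite[Corollaries 4.6 and 4.7]{DK}. As in Dritschel and McCullough
\cite{DMc}, a representation on $\H$ is called \textit{maximal} if $\H$
reduces every representation that dilates it. The arguments are the
standard ones.

\begin{cor}\label{C:max}
The maximal representations of $\fA_n\times_\phi\bZ^+$ are exactly those
given by the unitary covariant representations of $(\O_n,\phi)$.
\end{cor}

\begin{proof}
By Theorem~\ref{T:main}, a maximal representation is a direct summand of
one given by a unitary covariant representation, and so is itself of this
kind. Conversely, let $(\sigma,U)$ be a unitary covariant representation
on $\H$, and let $(\rho,V)$ dilate it. The contractions $V$ and
$[\rho(\fs_1)\ \dots\ \rho(\fs_n)]$ have the unitary corners $U$ and
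$[\sigma(\fs_1)\ \dots\ \sigma(\fs_n)]$. A $2\times2$ contractive operator
matrix with a unitary diagonal entry is diagonal. Hence $\H$ reduces $V$
and every $\rho(\fs_i)$.
\end{proof}

\begin{cor}\label{C:env}
The map $j:\fA_n\times_\phi\bZ^+\to\O_n\times_\phi\bZ$ given by
$j(\fu^mA)=\fv^mA$ is a complete isometry, and
$\cenv(\fA_n\times_\phi\bZ^+)=\O_n\times_\phi\bZ$.
\end{cor}

\begin{proof}
Represent $\O_n\times_\phi\bZ$ faithfully on a Hilbert space $\H$. Then
$j$ is a representation of the semicrossed product, and its range
generates $\O_n\times_\phi\bZ$. By Theorem~\ref{T:main}, every
$\pi\times K$ is a compression of $\theta\circ j$ for some
$*$-representation $\theta$. So $j$ is completely isometric.

Let $\iota$ be any completely isometric representation of
$\fA_n\times_\phi\bZ^+$. By Theorem~\ref{T:Arv}, $j\circ\iota^{-1}$
dilates to a $*$-representation $\theta$ of the C*-algebra $\fB$ generated
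by the range of $\iota$. Since $j$ is maximal by Corollary~\ref{C:max},
$\H$ reduces $\theta\circ\iota$, and hence reduces $\theta$. Restriction
to $\H$ gives a $*$-homomorphism of $\fB$ onto $\O_n\times_\phi\bZ$ which
carries $\iota$ to $j$. This is the defining property of the C*-envelope.
\end{proof}

\end{document}
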